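\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\def\D{\mathbb D}
\def\T{\mathbb T_n}
\def\R{\mathbb R}
\def\G{\mathcal G}
\def\ii{{\rm i}}

\begin{document}

\title{Integral means in radially slit discs and two cases of the Gonchar--Baernstein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the unit disc with $n$ rotated copies of a compact set $K\subset(0,1]$ removed. The Gonchar--Baernstein conjecture asserts that all increasing convex circular means of the harmonic measure of the unit circle are smallest when the copies are equally spaced. For general $K$, Baernstein proved this for $n\leqslant 3$. We prove the conjecture for every $n$, every $K$ and all increasing convex means when the rays are symmetric about a diameter and the angles between neighbouring rays vary monotonically from one end of the diameter to the other. The same result is obtained for the Green function. We then drop the symmetry and assume only that these angles are at least $\pi/n$. For such rays we derive an exact formula for the difference of the ordinary circular means. It reduces their comparison to the positivity of a Schr\"odinger operator on a half-line which does not depend on the positions of the rays. We verify the positivity for an explicit class of sets, which includes all compact subsets of $[9^{-1/n},1]$. The conjecture in full generality is not settled here.
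\end{abstract}

\tableofcontents

\section{Introduction}

Harmonic measure describes where a Brownian particle first meets the boundary of a domain, and many extremal problems of function theory ask how to place an obstacle so as to make this probability as small or as large as possible. An obstacle is usually least effective when it is concentrated. Statements of this kind are proved by symmetrization, for example by Baernstein's star function \cite{Ba74}. The opposite statements, that an obstacle is most effective when it is evenly spread, are much less understood; see the survey \cite{Be}.

The model question is due to Gonchar, see \cite[Problem 7.45]{HL}. The unit disc is cut along $n$ radial segments of equal length which end on the unit circle, and one asks for the positions of the cuts that minimize the harmonic measure of the circle at the origin. In 1984, Dubinin \cite{Du} proved that the cuts should be equally spaced, and introduced dissymmetrization for this purpose. In 1987, Baernstein \cite{Ba87} replaced the segment by an arbitrary closed radial set and the value at the origin by convex means over circles, and proved the resulting inequality for $n\leqslant3$. In 1998, Solynin \cite{So} proved the inequality at the origin for every $n$ when the radial set is one segment, not necessarily reaching the circle.

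These results lead to the following statement, which we call the Gonchar--Baernstein conjecture: {\it among the discs with $n$ rotated copies of a compact set $K\subset(0,1]$ removed, the one with equally spaced copies minimizes every increasing convex circular mean of the harmonic measure of the unit circle.} As far as we know, for $n\geqslant4$ and disconnected $K$ it is open even for the value at the origin.

In this paper we treat disconnected sets $K$ and any number of rays, under two different hypotheses. We do not prove the whole conjecture.

Our first hypothesis concerns only the rays. We call their configuration {\it monotone} if it is symmetric about a diameter and the angles between neighbouring rays do not increase from one end of this diameter to the other. Up to rotation, such configurations form a family with $\lfloor n/2\rfloor$ parameters, and the ratios of their angles may be arbitrarily large. For them we prove the complete assertion of the conjecture, with no restriction on $K$ or on the increasing convex function.

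Our second hypothesis involves no symmetry. We call a configuration {\it separated} if no angle between neighbouring rays is smaller than half of the average angle. For these configurations we write the difference of the ordinary circular means as the sum of an explicit nonnegative term and the quadratic form of a Schr\"odinger operator. The potential of this operator is radial and is determined by the equally spaced configuration alone. We deduce the conjectured inequality for ordinary means, and in particular at the origin, for every compact $K\subset[9^{-1/n},1]$, and for every compact $K\subset[a,b]$ with $n^3\log^2(b/a)\log(1/(ab))\leqslant8$.

For sums of prescribed kernels, the extremality of equally spaced points is known in great generality; see the universal optimality theorem of Cohn and Kumar \cite{CK} and the recent work \cite{Bez} on Chui's conjecture. In our problem the charges on the slits are not prescribed: they differ from ray to ray and depend on the whole configuration. For monotone configurations we combine a variant of the star function argument of \cite{Ba74,Ba87} with a maximum principle in doubled variables, in the spirit of \cite{Ko} and of couplings of Brownian motions. For separated configurations we transplant the equally spaced solution, as is done in dissymmetrization \cite{Du}, but we add overlapping pieces of it instead of rearranging disjoint ones.

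Section \ref{sect_slit} fixes the notation and collects the facts from potential theory that we use. In Section \ref{sect_monotone}, we compare values of the harmonic measure at two points of a circle and prove the conjecture for monotone configurations (Theorem \ref{thm_monotone}). In Section \ref{sect_separated}, we derive the formula for the difference of the means (Theorem \ref{thm_identity}) and apply it to separated configurations (Theorem \ref{thm_separated}). Section \ref{sect_boundary} contains an application to the density of harmonic measure on the unit circle and a remark on the cases which remain open.

\section{Family of slit discs}
\label{sect_slit}

\subsection{Harmonic measure and Green function}

Let $\D$ be the unit disc, let $K\subset(0,1]$ be compact, and let $A\subset\R/2\pi\mathbb Z$ be a {\it configuration} of $n\geqslant2$ distinct angles. We call
\begin{equation*}
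E=\{re^{\ii\alpha}\;|\;r\in K,\ \alpha\in A\}
\end{equation*}
the set of {\it slits}. Let $B_t$ be planar Brownian motion started at $z\in\D$, and let $T$ be the first time $t\geqslant0$ at which $B_t\in E\cup\partial\D$. Put
\begin{equation}
\label{ug}
u(z)=\mathbb P_z\big(|B_T|=1\big),\qquad\qquad
g(z)=\log\frac1{|z|}-\mathbb E_z\log\frac1{|B_T|}\,.
\end{equation}
These are the harmonic measure of $\partial\D$ in $\D\setminus E$ and the Green function of $\D\setminus E$ with pole at the origin, both extended by zero to the slits. The subscript $0$ marks the objects associated with the same $K$ and the equally spaced configuration $A_0=\{2\pi j/n\}_{j=1}^n$. The conjecture states that
\begin{equation}
\label{conj}
\int_0^{2\pi}\Phi\big(u_0(re^{\ii\theta})\big)\,d\theta\leqslant\int_0^{2\pi}\Phi\big(u(re^{\ii\theta})\big)\,d\theta,\qquad 0<r<1,
\end{equation}
for every nondecreasing convex $\Phi:\R\to\R$. For $\Phi(t)=t$ and $r<\min K$ this is Gonchar's inequality $u_0(0)\leqslant u(0)$.

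We call $K$ {\it regular} if it is a finite union of nondegenerate closed intervals lying in $(0,1)$.

\begin{lemma}
\label{lemma_approx}
Fix $A$, $r$, $\Phi$ and $0<a<b\leqslant1$. If \eqref{conj} holds for all regular $K\subset[a,b]$, then it holds for all compact $K\subset[a,b]$. The same is true with $g$, $g_0$ in place of $u$, $u_0$.
\end{lemma}
{\it Proof.} Suppose first that $1\notin K$. Choose regular sets $K_m\subset[a,b]$ decreasing to $K$. By continuity of paths, the corresponding times $T_m$ increase to $T$. If $|B_T|=1$, then the compact set $B_{[0,T]}$ misses $E$, and $T_m=T$ for large $m$. If $|B_T|<1$, then $|B_{T_m}|<1$ for all $m$. Hence the functions \eqref{ug} for $K_m$ converge pointwise to those for $K$.

If $1\in K$, we use the sets $K\cap(0,1-1/m]$, for which $T_m=T$ for all large $m$ along each path. In both cases the functions are uniformly bounded on $|z|=r$, and the integrals converge.
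$\Box$

\subsection{Cylindrical coordinates}
\label{sect_coord}

In all the proofs of Sections \ref{sect_monotone} and \ref{sect_separated}, the set $K$ is regular and nonempty. We use the coordinates
\begin{equation*}
z=e^{(-x+\ii y)/n},\qquad x\geqslant0,\quad y\in\T:=\R/2\pi n\mathbb Z,
\end{equation*}
and write $u(x,y)$ for $u(z)$. The angles of $A$ become {\it nodes} $y_1<\dots<y_n<y_{n+1}:=y_1+2\pi n$, and the set of slits becomes $S\times\{y_1,\dots,y_n\}$ with
\begin{equation*}
S=\{-n\log r\;|\;r\in K\}\subset(0,\infty).
\end{equation*}
The arcs $(y_j,y_{j+1})$ are called {\it gaps}. We denote their half-lengths by $a_j$, so that $\sum_ja_j=\pi n$, and we denote by $d(y)$ the distance from $y$ to the nearest node. For $A_0$ the nodes are the multiples of $2\pi$.

Both functions $f=u$ and $f=g$ have the following properties:
\begin{itemize}
\item $f$ is continuous and nonnegative for $x\geqslant0$, vanishes on the slits, and is harmonic off the slits for $x>0$;
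\item $f(0,y)$ is a constant which does not depend on $A$;
\item $f(x,y)-cx$ tends to a constant as $x\to\infty$, uniformly in $y$, where $c=0$ for $u$ and $c=1/n$ for $g$.
\end{itemize}
In particular, $\int_{\T}f(x,y)\,dy$ is an affine function of $x$ on each component of $(0,\infty)\setminus S$.

\subsection{Green potentials}
\label{sect_potentials}

Let $\G\mu$ be the Green potential in $\D$ of a measure $\mu$, normalized by $-\Delta\G\mu=\mu$. This equation and the Dirichlet integral keep their form in the coordinates $(x,y)$. All our signed measures are finite and have bounded $\G|\mu|$. For such measures we have the following standard identities, see e.g. \cite{AG,La}:
\begin{gather}
\label{reciprocity}
\int\G\mu\,d\mu'=\int\G\mu'\,d\mu,\qquad\qquad
\int_{\T}\G\mu(\xi,y)\,dy=\int\min(x,\xi)\,d\mu(x,y),
\\
\label{energy}
\G\mu\in H^1_0(\D),\qquad \iint\nabla\G\mu\cdot\nabla\zeta\,dx\,dy=\int\zeta\,d\mu\quad\text{for}\quad\zeta\in H^1_0(\D)\cap C(\overline\D).
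\end{gather}
Here and below, double integrals are taken over $(0,\infty)\times\T$. We also use balayage. Since all points of the slits are regular for the Dirichlet problem, every positive continuous superharmonic function in $\D$ coincides on $E$ with the continuous Green potential of a unique positive measure on $E$. For the constant function $1$, this potential is
\begin{equation}
\label{w}
w:=1-u=\G\nu .
\end{equation}

Let us make this explicit for $A_0$. Fix $\xi>0$. Let $w_0=1-u_0$, and let $\hat w_0$ be the potential obtained by balayage of the function $\min(x,\xi)$ onto $E_0$. By symmetry, each of the two measures is the same on all rays. Thus there is a nonzero positive measure $\nu_0$ on $S$ such that
\begin{equation}
\label{w0}
w_0(x,y)=\frac1{4\pi}\int_S\log\frac{\cosh(x+t)-\cos y}{\cosh(x-t)-\cos y}\,d\nu_0(t),
\end{equation}
and $\hat w_0$ is given by the same formula with a nonzero positive measure $\hat\nu_0$. Both functions are even and $2\pi$-periodic in $y$. For $x>0$ they are strictly decreasing in $y\in[0,\pi]$.

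The second derivative of $\log(1+\cosh s)$ is $1/(1+\cosh s)$, and
$$(1+\cosh(x+t))(1+\cosh(x-t))=(\cosh x+\cosh t)^2.$$
Therefore
\begin{equation}
\label{kappa}
-\frac12\,\frac{\partial^2}{\partial x^2}\log\frac{1+\cosh(x+t)}{1+\cosh(x-t)}=\frac{\sinh x\,\sinh t}{(\cosh x+\cosh t)^2}=:\kappa(x,t).
\end{equation}
On the middle line of a gap we obtain two functions which are positive for $x>0$:
\begin{equation}
\label{rho}
\begin{split}
\rho(x)&:=-\partial_x^2w_0(x,\pi)=\frac1{2\pi}\int_S\kappa(x,t)\,d\nu_0(t),
\\
\hat\rho(x)&:=-\partial_x^2\hat w_0(x,\pi)=\frac1{2\pi}\int_S\kappa(x,t)\,d\hat\nu_0(t).
\end{split}
\end{equation}

\section{Monotone configurations}
\label{sect_monotone}

For $y\in\T$, denote by $|y|\in[0,\pi n]$ the distance from $y$ to $0$. If $y$ is not a node, let $a(y)$ be the half-length of the gap containing $y$. A configuration is {\it monotone} if, after a rotation, its set of nodes is invariant under $y\mapsto-y$ and
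\begin{equation}
\label{monotone}
|p|\leqslant|q|\quad\Longrightarrow\quad a(p)\geqslant a(q)
\end{equation}
for all points $p,q$ which are not nodes. Rotations do not change circular means, so we assume that this rotation has been made.

\subsection{Comparison of two points of a circle}

\begin{lemma}
\label{lemma_two}
Let $K$ be regular, let $A$ be monotone, and let $f=u$ or $f=g$. If $|p|\leqslant|q|$ and $d(p)\geqslant d(q)$, then $f(x,p)\geqslant f(x,q)$ for all $x\geqslant0$.
\end{lemma}
{\it Proof.} Let $\mathcal R\subset\T^2$ be the compact set of pairs $(p,q)$ satisfying the two conditions of the lemma. The function
$$D(x,p,q)=f(x,q)-f(x,p)$$
extends continuously to $[0,\infty]\times\mathcal R$ and vanishes for $x=0$ and $x=\infty$. Since $f$ is even in $y$, it also vanishes when $|p|=|q|$. Suppose that $D$ has a positive maximum. Among the maximum points choose $(x_0,p,q)$ with the smallest $x_0$. Then $0<x_0<\infty$ and $|p|<|q|$.

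The point $(x_0,q)$ is not on a slit, because $f(x_0,q)>0$. If $(x_0,p)$ were on a slit, then $x_0\in S$ and $d(q)\leqslant d(p)=0$, so $(x_0,q)$ would be on a slit too. Hence $f$ is harmonic near both points.

We claim that there is a sign $\epsilon=\pm1$ such that $(p+t,q+\epsilon t)\in\mathcal R$ for all real $t$ close to zero. The strict inequality $|p|<|q|$ persists for small $t$, and so does $d(p)>d(q)$ if it holds. Let $d(p)=d(q)$. There are three cases.
\begin{itemize}
\item If $q$ is a node, then so is $p$, and $d(p+t)=|t|=d(q+t)$.
\item If $q$ is the midpoint of a gap, then $d(q+t)=d(q)-|t|\leqslant d(p+t)$.
\item Otherwise $0<d(p)=d(q)<a(q)\leqslant a(p)$ by \eqref{monotone}. Then $d$ is affine with slope $\pm1$ near both $p$ and $q$, and we choose $\epsilon$ so that $d(p+t)=d(q+\epsilon t)$.
\end{itemize}
This proves the claim. The function $f(x,q+\epsilon t)-f(x,p+t)$ is thus harmonic in $(x,t)$ near $(x_0,0)$ and has a local maximum there. It is therefore constant near this point, which contradicts the minimality of $x_0$.
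$\Box$

\medskip

The equally spaced configuration is monotone with respect to the midpoint of a gap. Applying the lemma to two points lying between this midpoint and an adjacent node, we obtain the following.

\begin{corollary}
\label{cor_increasing}
The functions $u_0(x,y)$ and $g_0(x,y)$ are nondecreasing in $y\in[0,\pi]$.
\end{corollary}

\subsection{The inequality for convex means}

\begin{theorem}
\label{thm_monotone}
Let $n\geqslant2$, let $K\subset(0,1]$ be an arbitrary compact set, and let $A$ be a monotone configuration of $n$ angles. Then \eqref{conj} holds for every nondecreasing convex $\Phi$ and every $0<r<1$. The same inequality holds for the Green functions:
\begin{equation}
\label{conj-green}
\int_0^{2\pi}\Phi\big(g_0(re^{\ii\theta})\big)\,d\theta\leqslant\int_0^{2\pi}\Phi\big(g(re^{\ii\theta})\big)\,d\theta .
\end{equation}
\end{theorem}
{\it Proof.} By Lemma \ref{lemma_approx} we may assume that $K$ is regular. Let $(f,f_0)$ be either $(u,u_0)$ or $(g,g_0)$. For $0\leqslant\tau\leqslant\bar a:=\max_ja_j$, put
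\begin{equation*}
I_\tau=\{y\in\T\;|\;d(y)>\tau\},\qquad\qquad\gamma(\tau)=\frac1n\sum_{j=1}^n\min(\tau,a_j).
\end{equation*}
The function $\gamma$ is an increasing bijection of $[0,\bar a]$ onto $[0,\pi]$, and $I_\tau$ has length $2n(\pi-\gamma(\tau))$. Define
\begin{equation}
\label{W}
W(x,\tau)=\int_{I_\tau}f(x,y)\,dy-2n\int_{\gamma(\tau)}^\pi f_0(x,y)\,dy.
\end{equation}
By the properties listed in Section \ref{sect_coord}, the function $W$ is continuous and bounded on $[0,\infty)\times[0,\bar a]$, and it vanishes for $x=0$ and for $\tau=\bar a$. We first compute its derivatives, then show that it is nonnegative, and finally pass to convex means.

\paragraph{Part 1: derivatives of $W$.}
Let $0<\tau<\bar a$ and $x>0$. For each $j$ with $a_j\geqslant\tau$, put
$$h_j(x,\tau)=\tfrac12\big(f(x,y_j+\tau)+f(x,y_{j+1}-\tau)\big).$$
Let $N^-$ be the number of indices with $a_j\geqslant\tau$, and let $h^-$ be the average of $h_j$ over these indices. Define $N^+$ and $h^+$ in the same way using the indices with $a_j>\tau$. Then $1\leqslant N^+\leqslant N^-\leqslant n$, and the left and right derivatives of $\gamma$ are $N^-/n$ and $N^+/n$. Hence the one-sided derivatives of $W$ in $\tau$ are
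\begin{equation}
\label{Wtau}
\partial^\pm_\tau W=-2N^\pm\big(h^\pm-f_0(x,\gamma(\tau))\big).
\end{equation}

Suppose that $a_i=\tau<a_j$. Let $q$ be the midpoint of the $i$th gap, and let $p$ be either of the points $y_j+\tau$, $y_{j+1}-\tau$. Then $d(p)=d(q)$, and $|p|<|q|$ by \eqref{monotone}. Lemma \ref{lemma_two} gives $h_i\leqslant h_j$. Thus every term which enters $h^-$ but not $h^+$ is at most $h^+$, and
\begin{equation}
\label{hh}
h^-\leqslant h^+ .
\end{equation}

On the right of $\tau$, up to the next of the numbers $a_j$, the first integral in \eqref{W} is a sum of $N^+$ integrals over the intervals $[y_j+\tau,y_{j+1}-\tau]$. Since $f$ is harmonic over each gap, each of these integrals is a harmonic function of $(x,\tau)$. Since $\partial_yf_0(x,\pi)=0$, the function $V(x,s)=\int_s^\pi f_0(x,y)\,dy$ satisfies $V_{xx}=-V_{ss}=\partial_yf_0(x,s)$ for $0<s<\pi$. Consequently $W$ is smooth from the right in $\tau$, and by Corollary \ref{cor_increasing},
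\begin{equation}
\label{super}
\partial_x^2W+(\partial_\tau^+)^2W=-2n\Big(1-\Big(\frac{N^+}{n}\Big)^2\Big)\,\partial_yf_0(x,\gamma(\tau))\leqslant0 .
\end{equation}

\paragraph{Part 2: $W$ is nonnegative.}
Suppose that $W$ takes a negative value. Then, for small $\varepsilon>0$, the function
$$W_\varepsilon(x,\tau)=W(x,\tau)+\varepsilon\log(1+x)$$
attains a negative minimum at a point $(x,\tau)$ with $0<x<\infty$ and $0\leqslant\tau<\bar a$.

Assume that $\tau>0$. At the minimum we have $\partial_\tau^-W\leqslant0\leqslant\partial_\tau^+W$. By \eqref{Wtau}, this means
$$h^+\leqslant f_0(x,\gamma(\tau))\leqslant h^- .$$
Together with \eqref{hh}, this gives $\partial_\tau^+W=0$. Minimality in $x$ gives $\partial_x^2W\geqslant\varepsilon(1+x)^{-2}>0$, and then \eqref{super} gives $(\partial_\tau^+)^2W<0$. So $W_\varepsilon$ takes smaller values on the right of $\tau$, a contradiction. Thus all minimum points have $\tau=0$.

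If $x\notin S$, then $W(\cdot,0)=\int_{\T}(f-f_0)\,dy$ is affine near $x$. Hence $W_\varepsilon(\cdot,0)$ is strictly concave near $x$ and cannot have a minimum there.

It remains to consider $x\in S$. By \eqref{super}, the function $W_\varepsilon$ is superharmonic in the half-strip $0<\tau<\min_ja_j$, and we have seen that it is strictly greater than its minimum there. Hopf's boundary point lemma \cite[Lemma 3.4]{GT} implies that the derivative $\partial_\tau^+W(x,0)$ is positive if it exists. On the other hand, $f$ and $f_0$ are continuous and vanish on the slits, so that
$$\partial_\tau^+W(x,0)=-2\sum_{j=1}^nf(x,y_j)+2nf_0(x,0)=0 .$$
This contradiction shows that $W\geqslant0$.

\paragraph{Part 3: convex means.}
Fix $x>0$ and $\lambda\in\R$. By Corollary \ref{cor_increasing}, there is $s\in[0,\pi]$ such that $f_0(x,\cdot)\leqslant\lambda$ on $(0,s)$ and $f_0(x,\cdot)\geqslant\lambda$ on $(s,\pi)$. Write $s=\gamma(\tau)$. Since $W(x,\tau)\geqslant0$ and $I_\tau$ has length $2n(\pi-s)$, we get
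\begin{equation*}
\int_{\T}(f_0-\lambda)_+\,dy=2n\int_s^\pi(f_0-\lambda)\,dy\leqslant\int_{I_\tau}(f-\lambda)\,dy\leqslant\int_{\T}(f-\lambda)_+\,dy .
\end{equation*}
On a bounded interval, a nondecreasing convex function $\Phi:\R\to\R$ is a uniform limit of functions $c_0+\sum_ic_i(t-\lambda_i)_+$ with $c_i\geqslant0$ for $i\geqslant1$. This proves \eqref{conj} and \eqref{conj-green}.
$\Box$

\begin{example}
\label{ex_monotone}
Any $n$ rays which divide a sector into $n-1$ equal angles form a monotone configuration, whatever the opening of the sector. More generally, a configuration is monotone if its gaps form two consecutive blocks, with equal gaps in each block.

Theorem \ref{thm_monotone} also holds for a configuration which is invariant under the rotation by $2\pi/m$ and whose image under $z\mapsto z^m$ is monotone. Indeed, this map replaces $K$ by $\{r^m\,|\,r\in K\}$, preserves the harmonic measure and multiplies the Green function by $m$.
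\end{example}

\section{Separated configurations}
\label{sect_separated}

A configuration is {\it separated} if the angle between any two neighbouring rays is at least $\pi/n$. Equivalently, each of the arcs
$$J_j=(y_j-\pi,y_j+\pi)\subset\T$$
contains no node other than $y_j$. We measure the failure of these arcs to tile the circle by the function
\begin{equation}
\label{sigma}
\sigma=1-\sum_{j=1}^n\mathbf 1_{J_j} .
\end{equation}
It has zero mean, it is nonpositive on every $J_j$, and it vanishes almost everywhere if the nodes are equally spaced.

\subsection{Transplantation of the equally spaced potentials}

Let $K$ be regular and nonempty, and fix $\xi>0$. From the potential $w_0$ of Section \ref{sect_potentials} we cut out the function
\begin{equation*}
\beta(x,y)=
\begin{cases}
w_0(x,y)-w_0(x,\pi),&|y|<\pi,\\
0,&|y|\geqslant\pi,
\end{cases}
\end{equation*}
which is positive for $x>0$ and $|y|<\pi$. We define $\hat\beta$ in the same way from $\hat w_0$, and put
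\begin{equation}
\label{v}
v(x,y)=w_0(x,\pi)+\sum_{j=1}^n\beta(x,y-y_j),\qquad
\hat v(x,y)=\hat w_0(x,\pi)+\sum_{j=1}^n\hat\beta(x,y-y_j).
\end{equation}
Denote by $\delta_A$ the sum of the unit masses at the nodes.

\begin{lemma}
\label{lemma_v}
If $A$ is separated, then $v=1$ and $\hat v=\min(x,\xi)$ on the slits of $A$. Moreover,
\begin{equation}
\label{v-potential}
v=\G\big(\nu_0\otimes\delta_A+\rho(x)\sigma(y)\,dx\,dy\big),\qquad
\hat v=\G\big(\hat\nu_0\otimes\delta_A+\hat\rho(x)\sigma(y)\,dx\,dy\big).
\end{equation}
\end{lemma}
{\it Proof.} At $y=y_j$ only the $j$th terms of the sums in \eqref{v} can be nonzero. Hence $v(x,y_j)=w_0(x,0)$ and $\hat v(x,y_j)=\hat w_0(x,0)$, which gives the values on the slits.

Since $\partial_yw_0(x,\pm\pi)=0$, the function $\beta$ and its gradient vanish on the lines $y=\pm\pi$. These lines therefore contribute nothing to the distributional Laplacian, and by \eqref{rho},
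$$-\Delta\beta=\nu_0\otimes\delta_0-\rho(x)\,\mathbf 1_{\{|y|<\pi\}} .$$
Adding $n$ translates of this identity to $-\Delta\big(w_0(x,\pi)\big)=\rho(x)$, we find $-\Delta v=\nu_0\otimes\delta_A+\rho\sigma$.

The potentials of $\nu_0$ placed on the individual rays of $A_0$ are nonnegative and lower semicontinuous, and their sum $w_0$ is continuous. So each of them is bounded and continuous. Since $\rho(x)=O(e^{-x})=O(|z|^n)$ and $n\geqslant2$, the measure $\rho\sigma\,dx\,dy$ has a bounded density in $\D$. Thus the difference of the two sides of the first formula in \eqref{v-potential} is a bounded harmonic function in the punctured disc with zero values on $\partial\D$, and it vanishes. The second formula is proved in the same way.
$\Box$

\subsection{A formula for the difference of the means}

Introduce the functions
\begin{equation}
\label{chi}
\chi(x)=\frac{\hat\rho(x)}{\rho(x)},\qquad\qquad k(x)=\frac12\,\frac{d}{dx}\log\chi(x).
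\end{equation}
They depend on $S$ and $\xi$, but not on the number or the positions of the nodes.

\begin{lemma}
\label{lemma_k}
If $S\subset[L_1,L_2]$, where $0\leqslant L_1<L_2$, then
\begin{equation}
\label{k-bound}
|k(x)|\leqslant\frac{\sinh x}{\cosh x+\cosh L_1}-\frac{\sinh x}{\cosh x+\cosh L_2}=\int_{L_1}^{L_2}\kappa(x,t)\,dt .
\end{equation}
As a function of $z$, the ratio $\chi$ extends to a positive Lipschitz function on $\overline\D$.
\end{lemma}
{\it Proof.} Differentiating \eqref{rho}, we obtain
\begin{equation*}
\frac12\,\frac{d}{dx}\log\rho(x)=\frac12\coth x-\int_S\frac{\sinh x}{\cosh x+\cosh t}\cdot\frac{\kappa(x,t)\,d\nu_0(t)}{2\pi\rho(x)}\,,
\end{equation*}
and similarly for $\hat\rho$. Hence $k(x)$ is the difference of two averages of the decreasing function $t\mapsto\sinh x/(\cosh x+\cosh t)$ with respect to probability measures on $S$. This gives \eqref{k-bound}.

In particular $k(x)=O(e^{-x})$ on $(0,\infty)$. So $\log\chi$ is bounded, and its derivative with respect to $|z|$ is $O(|z|^{n-1})$.
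$\Box$

\begin{theorem}
\label{thm_identity}
Let $K$ be regular and nonempty, let $A$ be separated, and let $\xi>0$. Put $\psi=\sqrt\chi\,(v-w)$, with $w$, $v$ and $\chi$ defined by \eqref{w}, \eqref{v} and \eqref{chi}. Then
\begin{multline}
\label{identity}
\int_{\T}\big(u(\xi,y)-u_0(\xi,y)\big)\,dy
=\sum_{j=1}^n\iint\hat\rho(x)\,|\sigma(y)|\,\beta(x,y-y_j)\,dx\,dy
\\
+\iint\big(|\nabla\psi|^2-k(x)^2\psi^2\big)\,dx\,dy .
\end{multline}
\end{theorem}
{\it Proof.} The measure $\nu$ in \eqref{w} is carried by the slits, where $\min(x,\xi)=\hat v$ and $w=1$. By \eqref{reciprocity} and Lemma \ref{lemma_v},
\begin{equation*}
\int_{\T}w(\xi,y)\,dy=\int\min(x,\xi)\,d\nu=\int\hat v\,d\nu=n\,\hat\nu_0(S)+\iint\hat\rho\,\sigma\,w\,dx\,dy .
\end{equation*}
This formula applies also to $A_0$, for which $\sigma=0$. Subtracting, and writing $\phi=v-w$, we get
\begin{equation}
\label{step}
\int_{\T}\big(u(\xi,y)-u_0(\xi,y)\big)\,dy=-\iint\hat\rho\,\sigma\,v\,dx\,dy+\iint\hat\rho\,\sigma\,\phi\,dx\,dy .
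\end{equation}

Substitute \eqref{v} into the first integral on the right. The term $w_0(x,\pi)$ contributes nothing, because $\sigma$ has zero mean. Wherever $\beta(x,y-y_j)\neq0$ we have $-\sigma=|\sigma|$. This gives the first term of \eqref{identity}.

By Lemma \ref{lemma_v}, the function $\phi$ is continuous, vanishes on the slits, and is the Green potential of the sum of $\rho\sigma\,dx\,dy$ and a signed measure carried by the slits. By Lemma \ref{lemma_k}, we may take $\zeta=\chi\phi$ in \eqref{energy}. Since $\zeta$ vanishes on the slits and $\chi\rho=\hat\rho$, this gives
\begin{equation*}
\iint\hat\rho\,\sigma\,\phi\,dx\,dy=\iint\nabla\phi\cdot\nabla(\chi\phi)\,dx\,dy .
\end{equation*}
Finally, $\phi=\chi^{-1/2}\psi$ and $\chi\phi=\chi^{1/2}\psi$, so that, as in Agmon's weighted estimates \cite{Ag},
\begin{equation*}
\nabla\phi\cdot\nabla(\chi\phi)=(\psi_x-k\psi)(\psi_x+k\psi)+\psi_y^2=|\nabla\psi|^2-k^2\psi^2 .
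\end{equation*}
This gives the second term of \eqref{identity}.
$\Box$

\medskip

We say that the operator $-d^2/dx^2-k^2$ is {\it nonnegative} if
\begin{equation}
\label{hardy}
\int_0^\infty k^2\eta^2\,dx\leqslant\int_0^\infty(\eta')^2\,dx
\end{equation}
for every locally absolutely continuous $\eta$ on $[0,\infty)$ with $\eta(0)=0$ and $\eta'\in L^2(0,\infty)$.

\begin{corollary}
\label{cor_criterion}
Let $K$ be regular and nonempty, let $\xi>0$, and suppose that $-d^2/dx^2-k^2$ is nonnegative. Then \eqref{conj} holds with $\Phi(t)=t$ and $r=e^{-\xi/n}$ for every separated configuration. The inequality is strict unless the rays are equally spaced.
\end{corollary}
{\it Proof.} The function $\psi$ has a finite Dirichlet integral and vanishes for $x=0$. Thus \eqref{hardy} applies to $\psi(\cdot,y)$ for almost every $y$, and the second term in \eqref{identity} is nonnegative. The first term is nonnegative as well. If the nodes are not equally spaced, then some gap is shorter than $2\pi$. The two arcs $J_j$ centred at its ends then overlap, and the first term is positive.
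$\Box$

\subsection{The inequality for ordinary means}

\begin{theorem}
\label{thm_separated}
Let $n\geqslant2$, and let $K$ be an arbitrary compact subset of $[a,b]$, where $0<a<b\leqslant1$. Assume that at least one of the two conditions
\begin{equation}
\label{conditions}
a^n\geqslant\frac19\qquad\qquad\text{or}\qquad\qquad n^3\,\Big(\log\frac ba\Big)^2\,\log\frac1{ab}\leqslant8
\end{equation}
holds. If all angles between neighbouring rays of $A$ are at least $\pi/n$, then
\begin{equation*}
\int_0^{2\pi}u_0(re^{\ii\theta})\,d\theta\leqslant\int_0^{2\pi}u(re^{\ii\theta})\,d\theta,\qquad0<r<1,
\end{equation*}
and in particular $u_0(0)\leqslant u(0)$. If $K$ is regular and nonempty, these inequalities are strict unless the rays are equally spaced.
\end{theorem}
{\it Proof.} By Lemma \ref{lemma_approx} and Corollary \ref{cor_criterion}, it is enough to verify \eqref{hardy} for regular nonempty $K\subset[a,b]$ and all $\xi>0$. Here $S\subset[L_1,L_2]$ with $L_1=-n\log b$ and $L_2=-n\log a$.

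\paragraph{Part 1: the first condition in \eqref{conditions}.}
Write $X=\cosh x$. Since $\cosh L_2\leqslant41/9<5$, Lemma \ref{lemma_k} gives
\begin{equation*}
k^2\leqslant(X^2-1)\Big(\frac1{X+1}-\frac1{X+5}\Big)^2=\frac{16(X-1)}{(X+1)(X+5)^2}\leqslant\frac{2(X-1)}{(X+2)^2}\,.
\end{equation*}
The last inequality follows from $(X+1)(X+5)^2-8(X+2)^2=(X+1)^3-8\geqslant0$. The function $\eta_0=\sinh x/(X+2)$ satisfies
\begin{equation*}
\eta_0'=\frac{2X+1}{(X+2)^2}>0,\qquad\qquad-\frac{\eta_0''}{\eta_0}=\frac{2(X-1)}{(X+2)^2}\geqslant k^2 .
\end{equation*}
For $0<\varepsilon<R$, integration by parts gives
\begin{equation*}
\int_\varepsilon^R\Big((\eta')^2+\frac{\eta_0''}{\eta_0}\,\eta^2\Big)dx
=\int_\varepsilon^R\Big(\eta'-\frac{\eta_0'}{\eta_0}\,\eta\Big)^2dx+\frac{\eta_0'}{\eta_0}\,\eta^2\,\Big|_\varepsilon^R
\geqslant-\frac{\eta_0'(\varepsilon)}{\eta_0(\varepsilon)}\,\eta(\varepsilon)^2 .
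\end{equation*}
The right hand side tends to zero with $\varepsilon$, because $\eta(\varepsilon)^2\leqslant\varepsilon\int_0^\varepsilon(\eta')^2dx$. Letting $\varepsilon\to0$ and $R\to\infty$, we obtain \eqref{hardy}.

\paragraph{Part 2: the second condition in \eqref{conditions}.}
Since $\eta(x)^2\leqslant x\int_0^\infty(\eta')^2$, inequality \eqref{hardy} follows from Bargmann's condition $\int_0^\infty xk^2\,dx\leqslant1$, see \cite{Bar}. We have $0\leqslant\kappa\leqslant1/4$, and integrating \eqref{kappa} by parts gives $\int_0^\infty x\,\kappa(x,t)\,dx=t$. By \eqref{k-bound},
\begin{equation*}
\int_0^\infty xk^2\,dx\leqslant\sup|k|\int_0^\infty x|k|\,dx\leqslant\frac{L_2-L_1}4\int_{L_1}^{L_2}t\,dt=\frac{(L_2-L_1)^2(L_1+L_2)}8\leqslant1 .
\end{equation*}
This proves \eqref{hardy} in the second case. The inequality at the origin follows from the mean value property on a circle of radius $r<a$.
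$\Box$

\begin{example}
\label{ex_separated}
For $n=4$, Theorem \ref{thm_separated} gives Gonchar's inequality for every compact $K\subset[1/\sqrt3,1]$ and any four rays with angles of at least $45^\circ$ between them.

The slits allowed by the theorem need not have small harmonic measure. For $K=[9^{-1/n},1]$, the map $z\mapsto z^n$ sends the equally spaced slits to the segment $[1/9,1]$, and for every $n$ we have $1-u_0(0)=\frac2\pi\arcsin\frac45>\frac12$.
\end{example}

\section{Density of harmonic measure on the unit circle}
\label{sect_boundary}

Here we apply Theorem \ref{thm_monotone} to the distribution of the point at which the Brownian particle leaves the disc. Let $K$ be a compact subset of $(0,1)$. Then $g$ extends harmonically across $\partial\D$ by reflection, and the limit
\begin{equation}
\label{P}
P(\theta)=\lim_{r\to1}\frac{g(re^{\ii\theta})}{\log(1/r)}
\end{equation}
is uniform in $\theta$. On the unit circle, the harmonic measure of $\D\setminus E$ at the origin equals $P(\theta)\,d\theta/2\pi$. Gonchar's inequality compares the total masses of the two measures obtained from $A$ and $A_0$.

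\begin{proposition}
\label{prop_density}
Let $K\subset(0,1)$ be compact and let $A$ be monotone. Then, for every nondecreasing convex $\Phi$,
\begin{equation*}
\int_0^{2\pi}\Phi\big(P_0(\theta)\big)\,d\theta\leqslant\int_0^{2\pi}\Phi\big(P(\theta)\big)\,d\theta .
\end{equation*}
In particular, $\|P_0\|_{L^p}\leqslant\|P\|_{L^p}$ for $1\leqslant p\leqslant\infty$.
\end{proposition}
{\it Proof.} Apply \eqref{conj-green} to the function $t\mapsto\Phi\big(t/\log(1/r)\big)$ and let $r\to1$, using \eqref{P}. For the norms, take $\Phi(t)=t_+^p$; the case $p=\infty$ follows by a passage to the limit.
$\Box$

\begin{remark}
\label{rem_open}
Let us indicate where the restrictions enter. Monotonicity of $A$ is used only to obtain \eqref{hh}, so for regular $K$ the conclusion of Theorem \ref{thm_monotone} holds whenever \eqref{hh} does. Separation is used only to obtain the values on the slits in Lemma \ref{lemma_v}, and conditions \eqref{conditions} only to obtain \eqref{hardy}. Our results leave \eqref{conj} undecided for general non-monotone configurations of $n\geqslant4$ rays when $\Phi$ is not affine, when the configuration is not separated, or when $K$ satisfies neither of the conditions \eqref{conditions}.
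\end{remark}

\end{document}
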